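\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\par\nopagebreak}

\begin{document}

\title[A short construction of a Dirichlet algebra]{A short construction of a nontrivial uniform algebra Dirichlet on its maximal ideal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Izzo's theorem that, for some one-dimensional compact polynomially convex set $X$ in $\C^2$, the algebra $P(X)$ is nontrivial, Dirichlet, and strongly regular, and has dense exponentials. The Dirichlet property and strong regularity are both obtained from one sequence of polynomials $1-(\zeta/r_n)^{N_n}$. No previously constructed uniform algebra is needed, and no use is made of potential theory, transversality, or function theory in several variables.
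\end{abstract}

\maketitle

\section{Introduction}

John Wermer \cite[p.~381]{Wermer} asked in 1960 whether a uniform algebra that is Dirichlet on its whole maximal ideal space must contain every continuous function on that space. In 2008 Garth Dales and Joel Feinstein \cite[p.~1302]{DF} asked whether a uniform algebra must be trivial if its exponentials are dense. Alexander Izzo settled both questions in the negative with a single example. Our purpose is to give a simpler proof of his result. (The terms used are defined in Section~\ref{notation}.)

\begin{theorem}[{Izzo \cite[Theorem~1.7]{Izzo}}]\label{main}
In $\C^2$ there is a compact polynomially convex set $X$, with $\dim X=1$, for which the algebra $P(X)$ is nontrivial, is Dirichlet on $X$, is strongly regular, and has dense exponentials.
\end{theorem}

This theorem contains Theorems~1.4 and~1.6 of \cite{Izzo}. That paper also has a separate construction of a logmodular algebra, which we do not discuss.

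The idea of adjoining logarithms to a uniform algebra is modeled on Brian Cole's method of adjoining roots \cite{Cole}. Thomas Dawson \cite[Section~5.3]{Dawson} studied such extensions, but left open whether the final algebra is nontrivial. Izzo obtained nontriviality by cutting off the Riemann surface of each logarithm after a large number of sheets, so that the length of the cut is small in comparison with the area retained. His is the only earlier proof of Theorem~\ref{main} known to us. It starts from his strongly regular Swiss cheese \cite{Cheese}, whose construction has to be reopened to make the boundary circles transverse. The Dirichlet property then comes from the potential theory of Theodore Gamelin and Hugo Rossi \cite{GR}, together with extension and approximation theorems in several complex variables. Regularity and strong regularity are carried through the successive extensions by further arguments.

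We keep Izzo's truncated logarithms, but we start from a disc, and we prove none of these properties for the intermediate algebras. Instead we fix polynomials $q_n(\zeta)=1-(\zeta/r_n)^{N_n}$ and arrange that a dense set of functions $f$ in the final algebra satisfy $|q_n(f)|\ge 2^{-n}$ for all large $n$. This one condition does two things. First, $N_n^{-1}\log|q_n(f)|$ converges uniformly to $\log^+|f|$. Hence the closure of the space of real parts is a lattice, and the algebra is Dirichlet. Second, a tail of the product $\prod 1/q_n(f)$ converges uniformly, and this makes the algebra regular. Strong regularity then follows from the density of the exponentials. To prove nontriviality we work with cutoff functions rather than boundary curves, so that questions of smoothness and transversality do not arise.

Several other ingredients are borrowed, although we prove everything that we need about them. The infinite product is the one by which Thomas K\"orner \cite{Korner} simplified Robert McKissick's construction \cite{McK} of a normal uniform algebra. Taking roots in order to pass from normality to strong regularity is an idea of Feinstein \cite{Feinstein}. Lemma~\ref{distance} is a form of the known lower bound, in terms of area and perimeter, for the distance from $\ol z$ to the holomorphic functions (see \cite{GK}). The reduction to two generators is a special case of the argument for \cite[Lemma~3.8]{Izzo}.

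Section~\ref{notation} fixes terminology and lists the textbook facts that we quote. The lemmas are in Section~\ref{lemmas}, and Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Terminology and Notation}\label{notation}

Let $A$ be a uniform algebra on a compact Hausdorff space $Y$, with supremum norm $\|\cdot\|$. The algebra is \emph{nontrivial} if $A\ne C(Y)$, and \emph{natural} if each of its characters is evaluation at a point of $Y$. It is \emph{Dirichlet on $Y$} if $\Re A$ is dense in the space $C_\R(Y)$ of real continuous functions. An \emph{exponential} is a function $e^h$ with $h\in A$. We call $A$ \emph{regular on $Y$} if, whenever $E$ is closed and $x\notin E$, some function in $A$ vanishes on $E$ but not at $x$. We call $A$ \emph{normal} if, whenever $E$ and $F$ are disjoint closed sets, some function in $A$ is $0$ on $E$ and $1$ on $F$. Finally, $A$ is \emph{strongly regular} if, for each $x\in Y$, every function in $A$ vanishing at $x$ is a limit of functions in $A$ vanishing near $x$.

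For a compact subset $Y$ of a finite or countable product of copies of $\C$, we write $P(Y)$ for the closure in $C(Y)$ of the polynomials in the coordinates. We put $u^+=\max(u,0)$ and $\log^+t=\log\max(t,1)$.

A \emph{Riemann domain} is a second countable Riemann surface $S$, not necessarily connected, together with a locally biholomorphic map $z\colon S\to\C$. We always use $z$ as the local coordinate. It determines on $S$ an area measure $\lambda$, the derivatives $\nabla u$, $\dbar u=\partial u/\partial\ol z$, and $f'=df/dz$, and, for $U\subset S$ open, the Sobolev space $W^{1,1}(U)$ with norm $\|u\|_{1,1}=\int_U(|u|+|\nabla u|)\,d\lambda$.

We will quote the following facts.

\begin{enumerate}
\item[(A)] A closed linear subspace of $C_\R(Y)$ that contains the constants, separates points, and is closed under $u\mapsto u^+$ equals $C_\R(Y)$. This is the lattice form of the Stone--Weierstrass theorem \cite{Stone}.
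\item[(B)] A natural uniform algebra on $Y$ that is regular on $Y$ is normal \cite[Theorem~27.2]{Stout}.
\item[(C)] If $u\in W^{1,1}(U)$ is real, then $u^+\in W^{1,1}(U)$ and $|\nabla u^+|\le|\nabla u|$ almost everywhere \cite[Lemma~7.6]{GT}.
\item[(D)] A planar set without interior has dimension at most $1$. If a continuous map from a compact metric space $Y$ to a metric space $Z$ has totally disconnected fibers, then $\dim Y\le\dim Z$ \cite[Theorems~IV~3 and~VI~7]{HW}.
\end{enumerate}

\section{Lemmas}\label{lemmas}

Fix numbers $0<s_1<r_1<s_2<r_2<\cdots$ converging to $1$. For each $n\geq1$ choose an integer $N_n\ge n^2$ so large that the functions
\[
q_n(\zeta)=1-(\zeta/r_n)^{N_n}\qquad\text{and}\qquad g_n=1/q_n
\]
satisfy
\begin{equation}\label{gn}
|g_n-1|\le 2^{-n^2}\ \text{ for }|\zeta|\le s_n,\qquad
|g_n|\le 2^{-n^2}\ \text{ for }|\zeta|\ge s_{n+1}.
\end{equation}
Define open sets $H_n$ and closed sets $K_m$ by
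\[
H_n=\{\zeta\in\C:|\zeta|<2^{-n}\text{ or }|q_n(\zeta)|<2^{-n}\},\qquad
K_m=\C\setminus\bigcup_{n\ge m}H_n.
\]
A function will be called \emph{admissible} if its range lies in some $K_m$. Note that admissible functions have no zeros.

\begin{lemma}\label{plane}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] As $n\to\infty$, $N_n^{-1}\log|q_n(\zeta)|\to\log^+|\zeta|$ uniformly on $K_m$.
\item[(ii)] The products $P_n=g_mg_{m+1}\cdots g_n$ converge uniformly on $K_m$. Their limit $\Phi_m$ vanishes at $\zeta\in K_m$ if and only if $|\zeta|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|1-t|\ge2^{-n}$, then considering separately $|t|\le2$ and $|t|\ge2$ shows that
\[
2^{-n-1}\max(1,|t|)\le|1-t|\le2\max(1,|t|).
\]
Take $t=(\zeta/r_n)^{N_n}$ with $\zeta\in K_m$ and $n\ge m$. We find that $N_n^{-1}\log|q_n(\zeta)|$ differs from $\log^+|\zeta/r_n|$ by at most $(n+1)/N_n$. The latter function differs from $\log^+|\zeta|$ by at most $\log(1/r_n)$. Both bounds tend to $0$.

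(ii) On $K_m$ we have $|g_k|\le2^k$ for $k\ge m$. Let $n>m$. By \eqref{gn}, at each point either $|g_{n+1}-1|\le2^{-n^2}$ or $|g_n|\le2^{-n^2}$. In both cases $|g_n(g_{n+1}-1)|\le2^{n+2-n^2}$ on $K_m$. Hence
\[
|P_{n+1}-P_n|=|P_{n-1}|\,|g_n(g_{n+1}-1)|\le2^{n(n-1)/2}\,2^{n+2-n^2}=4\cdot2^{-n(n-1)/2},
\]
and $(P_n)$ converges uniformly. If $|\zeta|\ge1$, every factor has modulus at most $1/2$, so $\Phi_m(\zeta)=0$. If $|\zeta|<1$, no factor vanishes and $\sum_{n\ge m}|g_n(\zeta)-1|<\infty$, so $\Phi_m(\zeta)\ne0$.
\end{proof}

The next two lemmas show that a dense supply of admissible exponentials gives the algebraic properties that we want.

\begin{lemma}\label{exp}
Let $A$ be a uniform algebra on $Y$ with dense exponentials.
\begin{enumerate}
\item[(i)] Every function in $A$ with no zeros on $Y$ is an exponential.
\item[(ii)] If $A$ is normal, then $A$ is strongly regular.
\end{enumerate}
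\end{lemma}

\begin{proof}
(i) Given such a function $g$, choose $h\in A$ with $\|g-e^h\|<\frac12\min|g|$. Then $\|ge^{-h}-1\|<1$, so the logarithmic series shows that $ge^{-h}$, and hence $g$, is an exponential.

(ii) Let $g\in A$ vanish at $x$, let $0<\vep<1$, and put $E=\{|g|\ge\vep\}$. Choose $v\in A$ that is $0$ on $E$ and $1$ near $x$, and a positive integer $k$ with $2(\|v\|+1)\le2^k$. Then choose $r\in A$ with $\|r\|\le\vep^k/2$ such that $v+r$ is an exponential. Since $1+r$ is an exponential too, there is $h\in A$ with
\[
e^h=\frac{v+r}{1+r}.
\]
Near $x$ we have $e^h=1$, so by continuity $h$ is constant near $x$. Subtracting a multiple of $2\pi i$, we may assume that $h=0$ near $x$. The function $w=e^{h/k}$ equals $1$ near $x$ and satisfies $|w|^k\le2|v+r|$. Thus $|w|\le2$ on $Y$ and $|w|\le\vep$ on $E$. Therefore $g-gw$ vanishes near $x$, and its distance from $g$ is $\|gw\|\le\vep\max(2,\|g\|)$.
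\end{proof}

\begin{lemma}\label{criterion}
Let $A$ be a natural uniform algebra on $Y$ in which the admissible exponentials are dense. Then $A$ is Dirichlet on $Y$, normal, and strongly regular.
\end{lemma}

\begin{proof}
Let $V$ be the closure of $\Re A$. Suppose that $f\in A$ and $f(Y)\subset K_m$. For $n\ge m$ the function $q_n\circ f$ has no zeros, so it is an exponential by Lemma~\ref{exp}(i). Hence $\log|q_n\circ f|\in\Re A$ and $g_n\circ f\in A$. Lemma~\ref{plane} now gives
\[
\log^+|f|\in V\qquad\text{and}\qquad\Phi_m\circ f\in A.
\]

By density, $\log^+|f|\in V$ for every $f\in A$. Taking $f=e^h$ shows that $(\Re h)^+\in V$ for every $h\in A$. Consequently $V$ is closed under $u\mapsto u^+$, and $A$ is Dirichlet by (A).

Let $E$ be closed and $x\notin E$. Since $A$ is Dirichlet, there is $h\in A$ with $\Re h(x)<0$ and $\Re h>0$ on $E$. An admissible $f\in A$ close enough to $e^h$ satisfies $|f(x)|<1$ and $|f|>1$ on $E$. The corresponding function $\Phi_m\circ f$ vanishes on $E$ but not at $x$. So $A$ is regular on $Y$. It is therefore normal by (B), and strongly regular by Lemma~\ref{exp}(ii).
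\end{proof}

The remaining lemmas will be used to make the algebra nontrivial.

\begin{definition}
A compact subset $L$ of a Riemann domain $S$ is \emph{thick} if there is a function $\chi\in W^{1,1}(S)$, with $0\le\chi\le1$ and $\chi=0$ almost everywhere off $L$, such that
\[
\delta(\chi):=\int_S\bigl(\chi-|\nabla\chi|\bigr)\,d\lambda>0.
\]
We call such a $\chi$ a \emph{cutoff} for $L$.
\end{definition}

For example, the disc $\{|z|\le4\}$ in $\C$ is thick: for $\chi=\min\bigl(1,(4-|z|)^+\bigr)$ we have $\int\chi\,d\lambda>9\pi$ and $\int|\nabla\chi|\,d\lambda=7\pi$.

\begin{lemma}\label{distance}
If $L\subset S$ is thick and $g$ is holomorphic on $S$, then $\max_L|\ol z-g|>2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff for $L$. Since $\dbar(\ol z-g)=1$ and $|\dbar\chi|=\frac12|\nabla\chi|$, integration by parts gives
\[
\int|\nabla\chi|\,d\lambda<\int\chi\,d\lambda=-\int(\ol z-g)\,\dbar\chi\,d\lambda
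\le\frac12\max_L|\ol z-g|\int|\nabla\chi|\,d\lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{holes}
Let $L\subset S$ be thick, and let $f$ be holomorphic on $S$. For almost every $c\in\C$ there is an $m$ such that $L'=\{s\in L:f(s)+c\in K_m\}$ is thick.
\end{lemma}

\begin{proof}
If $|q_n(\zeta)|<2^{-n}$, then $\zeta=r_n\omega(1-t)^{1/N_n}$, where $\omega^{N_n}=1$, $|t|<2^{-n}$, and the root is the principal one. For $|t|\le\frac12$ the derivative of $(1-t)^{1/N_n}$ has modulus at most $2/N_n$. Therefore $H_n$ is covered by $N_n$ discs of radius $2^{1-n}/N_n$ and one disc of radius $2^{-n}$. These radii have sum $3\cdot2^{-n}$. Fix a smooth compactly supported function $\beta\ge0$ on $\C$ that equals $1$ on the unit disc. Translating and rescaling $\beta$ to a disc of radius $\rho\le1$ gives a function of $W^{1,1}$-norm at most $\rho\|\beta\|_{1,1}$. Summing over the discs, we obtain a smooth function $\beta_n\ge0$ on $\C$ with
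\[
\beta_n\ge1\text{ on }H_n\qquad\text{and}\qquad\|\beta_n\|_{1,1}\le3\cdot2^{-n}\|\beta\|_{1,1}.
\]

Let $U$ be a relatively compact open neighborhood of $L$, and define $b_{n,c}=\beta_n\circ(f+c)$ on $U$. Then $|\nabla b_{n,c}|=|f'|\cdot|\nabla\beta_n|\circ(f+c)$. Using Tonelli's theorem to integrate first in $c$, we get
\[
\int_\C\sum_n\|b_{n,c}\|_{1,1}\,d\lambda(c)\le\sum_n\|\beta_n\|_{1,1}\int_U(1+|f'|)\,d\lambda<\infty.
\]
Thus $\sum_n\|b_{n,c}\|_{1,1}<\infty$ for almost every $c$.

Fix such a $c$ and a cutoff $\chi$ for $L$. For large $m$, the function $b=\sum_{n\ge m}b_{n,c}$ lies in $W^{1,1}(U)$ and has $\|b\|_{1,1}<\delta(\chi)$. Put $\chi'=(\chi-b)^+$ on $U$ and $\chi'=0$ elsewhere. We have $0\le\chi'\le\chi$, and $b\ge1$ wherever $f+c\notin K_m$, so $\chi'=0$ almost everywhere off $L'$. By (C), $\chi'\in W^{1,1}(S)$ and $\delta(\chi')\ge\delta(\chi)-\|b\|_{1,1}>0$.
\end{proof}

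If $f$ is holomorphic on $S$, then
\[
S^f=\{(s,w)\in S\times\C:e^w=f(s)\}
\]
is a covering space of the open set $\{f\ne0\}$. So $S^f$ is a Riemann domain with coordinate $z(s)$, and $w$ is holomorphic on it with $w'=f'/f$.

\begin{lemma}\label{logs}
Let $L\subset S$ be thick, and let $f$ be holomorphic on $S$ with no zeros on $L$. For every sufficiently large integer $M$, the set
\[
\widetilde L=\{(s,w)\in S^f:s\in L,\ |\Im w|\le2\pi M\}
\]
is thick in $S^f$.
\end{lemma}

\begin{proof}
The set $\widetilde L$ is compact because $\Re w=\log|f|$ is bounded on it. Let $\chi$ be a cutoff for $L$, and put
\[
\theta(t)=\Bigl(1-\frac{|t|}{2\pi M}\Bigr)^{+},\qquad\widetilde\chi(s,w)=\chi(s)\,\theta(\Im w).
\]
Then $\widetilde\chi\in W^{1,1}(S^f)$, $0\le\widetilde\chi\le1$, and $\widetilde\chi=0$ almost everywhere off $\widetilde L$. On $\widetilde L$ we have, almost everywhere,
\[
|\nabla\widetilde\chi|\le\theta(\Im w)\,|\nabla\chi|+\frac{|f'/f|}{2\pi M}.
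\]
Over each point of $L$ lie at most $2M+1\le2\pi M$ points of $\widetilde L$, and $\sum_{k\in\Z}\theta(t+2\pi k)=M$ for every real $t$. Summing over the fibers therefore gives
\[
\delta(\widetilde\chi)\ge M\delta(\chi)-\int_L|f'/f|\,d\lambda,
\]
which is positive for large $M$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\step{1}{We construct a uniform algebra $A$.}

List the polynomials in $z_0,z_1,z_2,\ldots$ with coefficients in $\Q+i\Q$ as $p_1,p_2,\ldots$, in such a way that each occurs infinitely often and $p_n$ involves only $z_0,\ldots,z_{n-1}$. We define inductively Riemann domains $S_n\subset\C^{n+1}$, with coordinate $z=z_0$, on which $z_0,\ldots,z_n$ are holomorphic, and thick sets $L_n\subset S_n$.

Start with $S_0=\C$ and $L_0=\{|z_0|\le4\}$. Given $S_{n-1}$ and $L_{n-1}$, use Lemma~\ref{holes} to choose $c_n$ with $|c_n|<1/n$ and an integer $m_n$ such that, for $f_n=p_n+c_n$, the set $\{s\in L_{n-1}:f_n(s)\in K_{m_n}\}$ is thick. On this set $f_n$ has no zeros. Put
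\[
S_n=\{(s,z_n)\in S_{n-1}\times\C:e^{z_n}=f_n(s)\}.
\]
By Lemma~\ref{logs} there is an integer $M_n$ for which
\[
L_n=\{(s,z_n)\in S_n:s\in L_{n-1},\ f_n(s)\in K_{m_n},\ |\Im z_n|\le2\pi M_n\}
\]
is thick. This completes the induction.

Let $Y$ be the inverse limit of the compact sets $L_n$ under the coordinate projections. Thus $Y$ is the compact metrizable space of all sequences $(z_0,z_1,\ldots)$ such that $|z_0|\le4$ and
\begin{equation}\label{Y}
e^{z_n}=f_n,\qquad f_n\in K_{m_n},\qquad|\Im z_n|\le2\pi M_n\qquad(n\ge1).
\end{equation}
Let $A=P(Y)$.

\step{2}{We show that $Y$ is nonempty and $\ol z_0\notin A$.}

Let $p$ be a polynomial in $z_0,\ldots,z_k$. By Lemma~\ref{distance}, the compact sets $E_n=\{s\in L_n:|\ol z_0-p|\ge2\}$, $n\ge k$, are nonempty. Projection maps $E_{n+1}$ into $E_n$, so their inverse limit is nonempty. Hence $|\ol z_0-p|\ge2$ at some point of $Y$. As $p$ was arbitrary, $\ol z_0\notin A$, and $A$ is nontrivial.

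\step{3}{We show that $A$ has dense exponentials and is natural, Dirichlet, normal, and strongly regular.}

Since $c_n\to0$ and each polynomial in our list recurs infinitely often, the functions $f_n$ are dense in $A$. By \eqref{Y} they are admissible exponentials.

Let $\varphi$ be a character of $A$, and let $a$ be the sequence $(\varphi(z_0),\varphi(z_1),\ldots)$. By Lemma~\ref{exp}(i), functions in $A$ without zeros are invertible, so $\varphi(F)\in F(Y)$ for all $F\in A$. If $F$ is one of the functions $z_n$, $f_n$, or $e^{z_n}-f_n$, then $\varphi(F)=F(a)$, and so $F(a)\in F(Y)$. Thus $a$ satisfies all the conditions defining $Y$. Since $\varphi$ agrees with evaluation at $a$ on polynomials, it does so on $A$. Therefore $A$ is natural, and Lemma~\ref{criterion} gives the remaining properties.

\step{4}{We compute the dimension of $Y$.}

If $p_n=z_0-\alpha$ with $\alpha\in\Q+i\Q$, then $\alpha-c_n\notin z_0(Y)$, because $f_n$ has no zeros on $Y$. These omitted values are dense in $\C$, so $z_0(Y)$ has no interior. On a fiber of $z_0\colon Y\to\C$ each coordinate takes only finitely many values, by \eqref{Y} and induction. Hence the fibers are totally disconnected, and $\dim Y\le1$ by (D). If $\dim Y$ were $0$, the characteristic functions of clopen sets would span a dense subspace of $C(Y)$. They all lie in $A$ by normality, so this would contradict Step~2. Thus $\dim Y=1$.

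\step{5}{We pass to $\C^2$.}

Put $\gamma_1=1$ and $\gamma_n=\gamma_{n-1}/(4+4\|z_n\|)$ for $n\ge2$, where the norms are taken on $Y$. Define elements of $A$ by
\[
b=\sum_{n\ge1}\gamma_nz_n,\qquad t_k=\gamma_k^{-1}\sum_{n>k}\gamma_nz_n\quad(k\ge1).
\]
Then $\|t_k\|\le\frac14+\frac1{16}+\cdots=\frac13$. Let $B$ be the closed unital subalgebra of $A$ generated by $z_0$ and $b$. Suppose that $k\ge1$ and that $z_0,\ldots,z_{k-1}\in B$. Then $B$ contains $f_k$ and also
\[
y=z_k+t_k=\gamma_k^{-1}\Bigl(b-\sum_{1\le n<k}\gamma_nz_n\Bigr).
\]
Hence $B$ contains $f_ke^{-y}=e^{-t_k}$. Since $\|t_k\|\le\frac13$, we have $\|e^{-t_k}-1\|<1$, and the logarithmic series recovers $-t_k$ from $e^{-t_k}$. So $t_k\in B$, and therefore $z_k=y-t_k\in B$. By induction, $B=A$.

It follows that $(z_0,b)$ maps $Y$ homeomorphically onto a compact set $X\subset\C^2$, and that composition with this map is an isometric isomorphism of $P(X)$ onto $A$. Every point of the polynomial hull of $X$ defines a character of $P(X)$, so the naturality of $A$ shows that $X$ is polynomially convex. The other assertions of the theorem were established in Steps~2--4. \qed

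\end{document}
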